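\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Low}{Low}
\DeclareMathOperator{\High}{High}
\DeclareMathOperator{\Stop}{Stop}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\lcm}{lcm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{alg}[thm]{Algorithm}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Polynomial time partition bijections]{Polynomial time bijections for sieve-equivalent partition classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 Remmel's theorem gives a general condition under which two lists of forbidden multisets leave equally many partitions of every integer. It contains Andrews's identities, for which the standard bijection, due to O'Hara, can take mildly exponentially many steps. We prove that every identity covered by Remmel's theorem has a bijection computable in polynomial time. The identity is part of the input, the number of parts is unbounded, and all numbers are written in binary. The main step is an efficient bijection between the local minima and the local maxima of a monotone system of integer inequalities with two variables each.
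\end{abstract}

\maketitle

\section{Introduction}

Many partition identities say that two different sets of prohibitions leave the same number of partitions. The model is Euler's theorem, where one forbids either repeated parts or even parts. Andrews~\cite{A} found all identities of this kind in which only the multiplicities of individual parts are restricted. Cohen~\cite{C} allowed arbitrary pairwise disjoint forbidden multisets. Remmel~\cite{R} allowed the multisets to overlap, provided that corresponding unions in the two lists have equal sums. In each case the identity holds because two inclusion-exclusion formulas agree term by term, a situation which Wilf~\cite{W} called \emph{sieve-equivalence}.

\medskip

This class became the main testing ground for the involution principle of Garsia and Milne~\cite{GM}. Remmel~\cite{R} used the principle to prove his theorem bijectively, and Gordon~\cite{G} gave a recursive construction. For disjoint multisets, O'Hara~\cite{O} showed that both lead to a very simple rule: as long as a multiset of the second list is present, exchange it for its partner in the first list. Kanovich~\cite{K1,K2} studied such rules as rewriting systems.

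\medskip

The rule is simple but slow. Konvalinka and Pak~\cite{KP} showed that already for Andrews's identities it can need $\exp\Omega(\sqrt[3]{n})$ steps on a partition of~$n$. Using integer programming, they computed its output in polynomial time when the number of interacting parts is fixed, and they suggested that the general case may be hard. In his ICM survey, Pak~\cite{P2} returns to the matter. He calls O'Hara's algorithm ``the only nice bijective proof of the Andrews identities that we know'', and concludes that either these identities are not understood or the accepted notion of a bijection is too narrow. The underlying question is whether the exponential cost belongs to the identities or only to the method.

\medskip

We show that it belongs to the method. Our main result (Theorem~\ref{main}) is a single algorithm which takes any pair of lists satisfying Remmel's condition and computes a bijection proving the identity. Its running time is polynomial in the number of bits of the input. This holds although counting the partitions in question is \#P-hard. The construction has three ingredients.

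\medskip

First, for Andrews's identities the two classes of partitions can be placed on circles, where they appear as the two kinds of colour changes of an easily computed two-colouring. O'Hara's algorithm walks along the circle to the next change. We pair the changes by bisection instead, in logarithmically many steps (Subsection~\ref{s:cycle}).

\medskip

Second, for general disjoint multisets the circle is replaced by the set of integer solutions of a monotone system of inequalities, and the two classes become its local minima and local maxima. Bisecting one coordinate inside another would cost a logarithmic factor for each dimension. We avoid this by scheduling O'Hara's moves in a fixed order, for which the state at any moment can be recovered from the time and from a label that changes only a few times (Theorem~\ref{mono}). This is the core of the paper.

\medskip

Finally, we cut overlapping multisets into layers, and reduce Remmel's theorem in full to the disjoint case.

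\medskip

Our bijection coincides with O'Hara's in acyclic cases such as Euler's theorem, but in general it is a different map. We do not claim a fast algorithm for O'Hara's map itself.

\medskip

Section~\ref{defs} contains the definitions. The results are stated in Section~\ref{results}, and the longer proofs are given in Section~\ref{proofs}. Section~\ref{appl} applies them to Andrews's identities and to dissections of boxes, and Section~\ref{final} contains final remarks.

\bigskip

\section{Definitions and background} \label{defs}

\subsection{Remmel's theorem}

Let $\N=\{0,1,2,\ldots\}$ and $[m]=\{1,\ldots,m\}$. Fix a finite set $X$ of \emph{parts}, each with a positive integer weight $\omega_x$. A \emph{partition} is a vector $\lambda\in\N^X$ of multiplicities, and its \emph{size} is $|\lambda|=\sum_x\omega_x\lambda(x)$. For ordinary partitions $X$ is a set of positive integers and $\omega_x=x$. Repeated weights give coloured partitions.

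\medskip

A \emph{pattern} is a nonzero vector $A\in\N^X$. We say that $\lambda$ \emph{contains} $A$ if $A\le\lambda$ coordinatewise, and that it \emph{avoids} $A$ otherwise. The coordinatewise maximum is denoted by~$\vee$. Two lists of patterns $A_1,\ldots,A_m$ and $B_1,\ldots,B_m$ are \emph{sieve-equivalent} if
\begin{equation}\label{remmel}
 \Bigl|\,\bigvee_{i\in S}A_i\Bigr| \, = \, \Bigl|\,\bigvee_{i\in S}B_i\Bigr| \qquad\text{for every nonempty } S\subseteq[m].
\end{equation}

\begin{thm}[Remmel~\cite{R}]
 For sieve-equivalent lists and every $n$, the partitions of $n$ avoiding all $A_i$ are equinumerous with those avoiding all $B_i$.
\end{thm}

We will not use this theorem, so our construction gives a new proof of it. Infinite lists with finitely many patterns of each size are covered as well: for a given $n$ one keeps the patterns of size at most $n$. Parts which occur in no pattern will always be left alone, so they need not be listed in~$X$.

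\begin{exm}\label{ex:overlap}
 Let $A_i=(2i)^1(2i+2)^1$ and $B_i=i^2(i+1)^2$. The theorem equates partitions with no two consecutive even parts and partitions in which no two consecutive parts are both repeated. \qed
\end{exm}

\subsection{Disjoint lists and O'Hara's algorithm}

A list is \emph{disjoint} if no part occurs in two of its patterns. A part may still occur in some $A_j$ and in some $B_i$. For two disjoint lists, condition~\eqref{remmel} says only that $|A_i|=|B_i|$ for all~$i$. Define the lattice
$$\Lambda \, = \, \Z(A_1-B_1)+\ldots+\Z(A_m-B_m)\,\subseteq\,\Z^X .$$
The \emph{graph} of the two lists has vertex set $[m]$, and one edge $i\to j$ for each part occurring in both $B_i$ and $A_j$. Loops and multiple edges are allowed.

\medskip

O'Hara's algorithm starts from a partition $\lambda$ avoiding all $A_i$. While the current partition contains some $B_i$, it adds $A_i-B_i$. The result $\psi(\lambda)$ does not depend on the choices, and $\psi$ is a bijection between the two classes~\cite{O}. Clearly $\psi(\lambda)\in\lambda+\Lambda$.

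\medskip

\emph{Andrews's identities} are the case in which every pattern uses a single part. In the notation of~\cite{KP}, one has sequences $(a_i)$ and $(b_j)$ of positive integers or~$\infty$, and a bijection $\varphi$ between the positions of their finite terms with $ia_i=\varphi(i)b_{\varphi(i)}$. The pattern $A_i$ consists of $a_i$ copies of~$i$, and $B_i$ of $b_{\varphi(i)}$ copies of $\varphi(i)$. The graph is then a union of paths and cycles.

\subsection{Complexity}

All weights and multiplicities are written in binary. \emph{Polynomial time} means deterministic time polynomial in the total length of the input, which includes both lists. This is the model of~\cite[\S3.3]{KP}, except that $m$ is not fixed.

\begin{rmk}
 A generic way to match two equinumerous sets is to order them and pair elements of equal rank. For disjoint lists, dynamic programming does this in time polynomial in $n$, which is exponential in the input length. Counting is in fact \#P-hard. The patterns $x^2$, $x\in X$, give the number of solutions of a subset sum problem. With overlaps it is hard even for small $n$: take a graph on $X=[p]$, the patterns $x^2$ for its vertices and $x^1y^1$ for its edges, and sum over $n\le p^2$. The result is the number of independent sets, see~\cite{PB}.
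\end{rmk}

\subsection{Monotone systems}\label{s:mono}

A \emph{monotone system} $\cS$ consists of the following data:
\begin{itemize}
 \item a directed graph on $[m]$ with edge set $E$, possibly with loops and multiple edges;
 \item for each $e\in E$, a function $g_e(c)=\lceil(\beta_ec-t_e)/\alpha_e\rceil$, where $\alpha_e,\beta_e$ are positive integers and $t_e\in\Z$;
 \item bounds $\ell_i\in\Z\cup\{-\infty\}$ and $u_i\in\Z\cup\{\infty\}$ for $i\in[m]$.
\end{itemize}
A \emph{solution} is a vector $k\in\Z^m$ with $\ell\le k\le u$ and
$$k_j\ge g_e(k_i)\qquad\text{for every edge } e\colon i\to j .$$
For a given solution, the edge $e\colon i\to j$ is \emph{tight} if $k_j=g_e(k_i)$, and \emph{blocking} if $k_j<g_e(k_i+1)$. A vertex $j$ is \emph{supported} if $k_j=\ell_j$ or a tight edge enters~$j$. A vertex $i$ is \emph{blocked} if $k_i=u_i$ or a blocking edge leaves~$i$.

\medskip

A solution is a \emph{low point} if all vertices are supported, and a \emph{high point} if all vertices are blocked. These sets are denoted by $\Low(\cS)$ and $\High(\cS)$. When there are no loops, they consist of the solutions in which no single coordinate can be lowered, respectively raised, by one.

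\medskip

Let $H$ be a positive integer. We call $\cS$ \emph{$H$-bounded} if every solution lies in $[-H,H]^m$. We call it \emph{$H$-periodic} with period $p=(p_1,\ldots,p_m)$, where the $p_i$ are positive integers, if:
\begin{itemize}
 \item all bounds $\ell_i,u_i$ are infinite;
 \item $g_e(c+p_i)=g_e(c)+p_j$ for every edge $e\colon i\to j$ and every $c$;
 \item every solution with $0\le k_z<p_z$ for at least one $z$ lies in $[-H,H]^m$.
\end{itemize}

\bigskip

\section{Main results} \label{results}

\subsection{Sieve-equivalent lists}

\begin{thm}\label{main}
 To every pair of sieve-equivalent lists one can assign a size-preserving bijection $\Phi\colon\N^X\to\N^X$ with the following properties.
 \begin{enumerate}
  \item For all $\lambda$ and $i$, the partition $\lambda$ contains $A_i$ if and only if $\Phi(\lambda)$ contains~$B_i$.
  \item Given the weights, the lists and $\lambda$, both $\Phi(\lambda)$ and $\Phi^{-1}(\lambda)$ can be computed in polynomial time.
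 \end{enumerate}
 In particular, $\Phi$ restricts to a polynomial time bijection between the two classes in Remmel's theorem.
\end{thm}

Part (1) also gives a bijective proof of Wilf's refinement~\cite{W}, which says that the number of patterns present has the same distribution for the two lists. The theorem is deduced in Subsection~\ref{s:layers} from the disjoint case, where we can say a little more.

\begin{thm}\label{disj}
 For two disjoint lists with $|A_i|=|B_i|$, there is a bijection $\Phi_0$ from the partitions avoiding all $A_i$ to the partitions avoiding all $B_i$, such that $\Phi_0(\lambda)\in\lambda+\Lambda$ and both $\Phi_0$ and $\Phi_0^{-1}$ are computable in polynomial time. If the graph of the lists has no directed cycles or loops, then $\Phi_0=\psi$.
\end{thm}

\subsection{Low points and high points}

Theorem~\ref{disj} follows from a statement about inequalities, applied to each coset of $\Lambda$.

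\begin{thm}\label{mono}
 Let $\cS$ be a monotone system.
 \begin{enumerate}
  \item If $\cS$ is $H$-bounded, there is a bijection $\Low(\cS)\to\High(\cS)$.
  \item If $\cS$ is $H$-periodic with period $p$, there is a bijection $\Low(\cS)/\Z p\to\High(\cS)/\Z p$.
 \end{enumerate}
 Given $\cS$, $H$ and, in the second case, $p$, the bijection and its inverse can be evaluated in polynomial time.
\end{thm}

The proof occupies Subsections~\ref{s:paths}--\ref{s:end}. It uses no linear or integer programming.

\subsection{Bisection and the case of a cycle}\label{s:cycle}

Let $h\colon\{0,1,\ldots,L\}\to\{0,1\}$ satisfy $h(0)=h(L)$. A unit interval $[y,y+1]$ is a \emph{rise} if $h(y)<h(y+1)$, and a \emph{fall} if $h(y)>h(y+1)$. Finding the first fall after a given rise may take about $L$ evaluations of~$h$. Another pairing is much cheaper.

\begin{lemma}\label{bisect}
 There is a bijection between rises and falls which can be computed, in either direction, with $O(\log(L+1))$ evaluations of~$h$.
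\end{lemma}
\begin{proof}
 Form the binary tree with root $[0,L]$ in which an interval $[y,z]$ of length at least $2$ is split at $\lfloor(y+z)/2\rfloor$. Call $[y,z]$ \emph{mixed} if $h(y)\ne h(z)$. A mixed interval which is not a leaf has exactly one mixed child, and $h$ changes in the same direction on both. An unmixed interval has either no mixed child, or two on which $h$ changes in opposite directions. The root is unmixed.

 Starting from a mixed leaf, climb to its nearest unmixed ancestor, cross to the other child of this ancestor, and descend through mixed children to a leaf. This is an involution which exchanges rises and falls.
\end{proof}

The lemma already handles the cycles in Andrews's identities, which are the source of the exponential lower bound in~\cite{KP}. Let the parts have weights $i_1,\ldots,i_m$, with $i_ja_j=i_{j+1}b_{j+1}$ and indices taken modulo~$m$. The two classes are the boxes
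$$R(a)=\{s\in\N^m\colon s_j<a_j \text{ for all } j\},\qquad R(b)=\{s\in\N^m\colon s_j<b_j \text{ for all } j\}.$$
In each coset of $\Lambda$ fix a base point $t\in\Z^m$, for instance by reduction modulo the Hermite normal form. The points of the coset are
\begin{equation}\label{cyc}
 s_j \, = \, t_j-b_jk_j+a_jk_{j+1},\qquad k\in\Z^m .
\end{equation}
Here $k$ is determined up to multiples of the vector $p$ with $p_j=\lcm(i_1b_1,\ldots,i_mb_m)/(i_jb_j)$. Put
$$G_j(c)=\Bigl\lceil\frac{b_jc-t_j}{a_j}\Bigr\rceil,\qquad F_j(c)=\Bigl\lfloor\frac{a_jc+t_j}{b_j}\Bigr\rfloor,$$
and let $G=G_m\circ\cdots\circ G_1$ and $F=F_1\circ\cdots\circ F_m$.

\begin{alg}[bisection on a cycle]\label{alg:cycle}
 \mbox{}
 \begin{itemize}\upshape
  \item[] \texttt{Input:} $\lambda\in R(a)$
  \item[] \texttt{Find:} the base point $t$, and $k$ with $1\le k_1\le p_1$ giving $\lambda$ in~\eqref{cyc}
  \item[] \texttt{Define:} for $0\le y\le 2p_1$, \ $h(y)=1$ if $G(\lceil y/2\rceil)\le\lfloor y/2\rfloor$, and $h(y)=0$ otherwise
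  \item[] \texttt{Find:} the fall $[2c,2c+1]$ paired with the rise $[2k_1-1,2k_1]$ by Lemma~\ref{bisect}
  \item[] \texttt{Set:} $k_{m+1}\leftarrow c$, and $k_j\leftarrow F_j(k_{j+1})$ for $j=m,\ldots,1$
  \item[] \texttt{Output:} the vector $s$ given by~\eqref{cyc}
 \end{itemize}
\end{alg}

\begin{prop}\label{p:cycle}
 Algorithm~\ref{alg:cycle} defines a size-preserving bijection $R(a)\to R(b)$. Once $t$ and $k$ are found, it uses $O(m\log(2p_1))$ arithmetic operations.
\end{prop}
\begin{proof}
 We have $0\le s_j<a_j$ exactly when $k_{j+1}=G_j(k_j)$, and $0\le s_j<b_j$ exactly when $k_j=F_j(k_{j+1})$. So the points of $R(a)$ in the coset correspond to the fixed points of $G$ modulo $p_1$, and the points of $R(b)$ to the fixed points of $F$ modulo~$p_1$.

 Since $G(c+p_1)=G(c)+p_1$, we have $h(0)=h(2p_1)$. Since $G$ is nondecreasing, $h(2c+1)=1$ forces $h(2c)=h(2c+2)=1$. Thus the rises are the intervals $[2c-1,2c]$ with $G(c)=c$, and the falls are the intervals $[2c,2c+1]$ with $G(c)\le c<G(c+1)$. As $G(c)\le d$ is equivalent to $c\le F(d)$, the last condition means $F(c)=c$. Now apply Lemma~\ref{bisect}.
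\end{proof}

\begin{exm}
 Take the parts $3,4,5$ with $a=(4,5,3)$ and $b=(5,3,4)$, as in~\cite{KP}, and the base point $t=(1,1,1)$. Then $p_1=4$, and $G$ takes the values $0,1,3,4,4$ at $0,\ldots,4$. Hence
 $$\bigl(h(0),\ldots,h(8)\bigr)=(1,0,1,0,0,0,0,0,1).$$
 The rises $[1,2]$ and $[7,8]$ stand for $4^3$ and $3^14^15^1$. The falls $[0,1]$ and $[2,3]$ stand for $3^14^15^1$ and $3^4$. Bisection gives $4^3\mapsto3^14^15^1$ and $3^14^15^1\mapsto3^4$, whereas $\psi$ fixes $3^14^15^1$ and sends $4^3$ to~$3^4$. \qed
\end{exm}

\bigskip

\section{Proofs} \label{proofs}

\subsection{Shortcuts along paths}\label{s:paths}

Let $\Gamma$ be a finite directed graph in which all indegrees and outdegrees are at most one. A \emph{source} has indegree zero and a \emph{sink} has outdegree zero; an isolated vertex is both. The involution principle matches a source with the other end of its path. We show that a different matching is fast when the paths can be sampled at arbitrary times.

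\begin{lemma}\label{shortcut}
 Suppose that every vertex of $\Gamma$ has a \emph{label} $\gamma$ and a \emph{time} $\tau\in\Z/L_\gamma\Z$, where $L_\gamma\le L$, and that every label has a \emph{height} in $\{0,\ldots,m\}$. Assume that:
 \begin{enumerate}
  \item a vertex is determined by its label and time;
  \item every edge either keeps the label and adds $1$ to the time, or lowers the height.
 \end{enumerate}
 Then there is a bijection between sources and sinks which can be computed, in either direction, with $O((m+1)\log(L+1))$ operations of the following kinds: find the label, the time or the neighbours of a vertex; find the vertex with a given label and time, or report that there is none.
\end{lemma}
\begin{proof}
 Call a vertex \emph{initial} if no label-keeping edge enters it, and \emph{final} if no label-keeping edge leaves it. Fix a label $\gamma$ and define $h$ on $\{0,\ldots,2L_\gamma\}$ as follows. Put $h(2\tau)=1$ if there is a vertex with label $\gamma$ and time $\tau$. Put $h(2\tau+1)=1$ if this vertex exists and is not final. All other values are~$0$. Then $h(0)=h(2L_\gamma)$, the rises correspond to the initial vertices with label $\gamma$, and the falls to the final ones. So Lemma~\ref{bisect} gives a label-keeping bijection $\sigma$ from initial vertices to final vertices.

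 A source is initial; apply $\sigma$ to it. If the result is not a sink, follow the edge leaving it. This leads to an initial vertex of smaller height, and we repeat. After at most $m+1$ applications of $\sigma$ we reach a sink. Starting from a sink and using $\sigma^{-1}$ and incoming edges, we similarly reach a source. The two procedures undo each other.
\end{proof}

\subsection{A schedule of moves}\label{s:events}

Fix a monotone system $\cS$, a vertex $v$, and a numbering $0,\ldots,|E|-1$ of the edges. The idea is to raise $k_v$ one unit at a time, each time first raising whatever stands in the way. We list all the steps which this recursive procedure might ever need.

\medskip

An \emph{event} is a sequence
$$w=(c_0,e_1,c_1,\ldots,e_r,c_r),\qquad r\ge0,$$
in which $e_1,\ldots,e_r$ form a path $v=v_0\to v_1\to\cdots\to v_r$ with distinct vertices, and the integers $c_q$ satisfy
\begin{equation}\label{event}
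 g_{e_q}(c_{q-1})\le c_q<g_{e_q}(c_{q-1}+1),\qquad 1\le q\le r .
\end{equation}
It should be read as the request to raise the coordinate $v_r$ from $c_r$ to $c_r+1$. The \emph{children} of $w$ are the events obtained by appending one pair $(e,c)$, and they are ordered lexicographically by this pair. The events form a sequence of finite trees with roots $(c_0)$, $c_0\in\Z$. We order all events in \emph{postorder}: the trees come in the order of their roots, the subtrees of the children of an event come in the order of these children, and the event itself comes right after them.

\medskip

An edge leaving $v_q$ is \emph{forward} if its head is not among $v_0,\ldots,v_q$. A forward edge $e$ leaving $v_q$ is \emph{cleared} in $w$ if $q=r$, or if $q<r$ and $e<e_{q+1}$. To $w$ we attach the following list of lower bounds:
\begin{equation}\label{list}
\begin{aligned}
 &k_i\ge\ell_i &&\text{for all } i,\\
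 &k_{v_q}\ge c_q &&\text{for } 0\le q\le r,\\
 &k_i\ge g_e(c_q+1) &&\text{for every cleared edge } e\colon v_q\to i .
\end{aligned}
\end{equation}
Let $\ell^w_i$ be the largest of the listed bounds on $k_i$. Let $\Low(w)$ be the set of low points of the system obtained from $\cS$ by replacing $\ell$ with $\ell^w$. Any other list of lower bounds defines a set of low points in the same way.

\medskip

In the next three lemmas we write $j=v_r$ and $c=c_r$. Let $\Low^+(w)$ be the set of low points for the list~\eqref{list} with the bound $k_j\ge c+1$ added.

\begin{lemma}\label{next}
 If $w'$ is the event following $w$, then $\Low^+(w)=\Low(w')$.
\end{lemma}
\begin{proof}
 Suppose that a list contains $k_i\ge d$, and that $e\colon i\to i'$ is an edge. Then the bound $k_{i'}\ge g_e(d)$ is \emph{redundant}, meaning that adding it does not change the set of low points. Indeed, every solution obeying the list obeys this bound, and if it attains the bound then $e$ is tight.

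 Take the list of $w$, replace $k_j\ge c$ by $k_j\ge c+1$, and omit the bounds from the edges leaving $j$, which are now redundant. Call the result the short list. Its set of low points is $\Low^+(w)$. It is enough to show that the list of $w'$ arises from the short list by successively adding redundant bounds.

 If $r=0$, then $w'$ is obtained from the root $(c+1)$ by passing to the first child as long as there is one. If $r\ge1$ and $w$ is a last child, then $w'$ is its parent. Otherwise $w'$ is obtained from the next sibling of $w$ by passing to first children as before. In each case the list of $w'$ contains the short list. For $r\ge1$, the bound $k_j\ge c+1$ is supplied by the next sibling if $c+1<g_{e_r}(c_{r-1}+1)$, and otherwise by the edge $e_r$, which is cleared in~$w'$.

 Write $c'_q$ for the integers in $w'$. Every remaining bound of $w'$ is of one of two kinds. It may be the value $c'_{q+1}$ of a child which is the first one along its edge $e$, and then $c'_{q+1}=g_e(c'_q)$. Or it comes from a newly cleared edge $e$ along which there are no children, and then $g_e(c'_q+1)=g_e(c'_q)$. Taken in increasing order of $q$, these bounds are redundant.
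\end{proof}

We will use twice the following consequence of~\eqref{event}. Let $k\ge\ell^w$ be a solution of~$\cS$. If $k_{v_q}\ge c_q+1$ for some $q<r$, then $k_{v_{q+1}}\ge g_{e_{q+1}}(k_{v_q})\ge c_{q+1}+1$, and so on along the path. Therefore
\begin{equation}\label{prop}
 \text{either}\quad k_{v_q}=c_q \ \text{ for all } q<r,\qquad\text{or}\quad r\ge 1 \ \text{ and } \ g_{e_r}(k_{v_{r-1}})\ge c+1 .
\end{equation}

Let $\Stop(w)$ be the set of $k\in\Low(w)$ such that $k_j=c$ and $j$ is blocked. Write $\mathbf 1_j$ for the $j$-th unit vector. For the other $k\in\Low(w)$, put
$$f_w(k)=\begin{cases}k&\text{if } k_j>c,\\ k+\mathbf 1_j&\text{if } k_j=c.\end{cases}$$

\begin{lemma}\label{step}
 The map $f_w$ is a bijection $\Low(w)\setminus\Stop(w)\to\Low^+(w)$. When $k_j=c$, no edge entering $j$ is tight for $f_w(k)$.
\end{lemma}
\begin{proof}
 If $k\in\Low(w)$ and $k_j>c$, the added bound holds and all vertices stay supported. So $k\in\Low^+(w)$, and $f_w$ is the identity on $\Low(w)\cap\Low^+(w)$.

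 Now let $k\in\Low(w)$, $k_j=c$, with $j$ not blocked. Then $\ell^w_j=c$ and $k+\mathbf 1_j$ is a solution. The vertex $j$ is supported by the added bound. A tight edge $e\colon j\to i$ with $i\ne j$ stays tight, since $k_i=g_e(c)\le g_e(c+1)\le k_i$. Hence $k+\mathbf 1_j\in\Low^+(w)$. An edge $e\colon i\to j$ with $i\neq j$ has $g_e(k_i)\le c$, and a loop $e$ at $j$ has $g_e(c+1)\le c$ because it is not blocking. So no edge entering $j$ is tight for $k+\mathbf 1_j$, and $k+\mathbf 1_j\notin\Low(w)$. This proves injectivity and the second claim.

 For surjectivity, let $k\in\Low^+(w)\setminus\Low(w)$. Then $\ell^w_j=c$, $k_j=c+1$, and no tight edge enters~$j$. It follows that $k'=k-\mathbf 1_j$ is a solution, that $k'\ge\ell^w$, and that $j$ is not blocked in~$k'$. It remains to check that $k'\in\Low(w)$.

 The vertex $j$ is supported in $k'$, as $k'_j=\ell^w_j$. Another vertex $i$ can lose its support only if it was supported in $k$ by a tight edge $e\colon j\to i$. If $e$ is forward, then it is cleared, so $\ell^w_i\ge g_e(c+1)=k_i$. If $e$ is not forward, then $i=v_q$ for some $q<r$. The second alternative in~\eqref{prop} would make $e_r$ a tight edge entering $j$, so the first one holds, and $k_i=c_q\le\ell^w_i$. In both cases $k'_i=\ell^w_i$, so $i$ is supported.
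\end{proof}

Call $w$ \emph{terminal} if $c=u_j$, or if $g_e(c+1)>c_q$ for some edge $e\colon j\to v_q$ with $0\le q\le r$. Let $\cS^w$ be the system obtained from $\cS$ by replacing $\ell$ with $\ell^w$, and $u_{v_q}$ with $\min(u_{v_q},c_q)$ for $0\le q\le r$.

\begin{lemma}\label{split}
 We have $\Stop(w)=\Low(\cS^w)$ if $w$ is terminal, and $\Stop(w)=\varnothing$ otherwise. Moreover,
 $$\High(\cS)=\bigsqcup_{w\text{ terminal}}\High(\cS^w),$$
 and the event $w$ corresponding to a given high point can be found in polynomial time.
\end{lemma}
\begin{proof}
 By~\eqref{prop}, a solution $k\ge\ell^w$ of $\cS$ with $k_j=c$ has $k_{v_q}=c_q$ for all $q$. So these vectors are exactly the solutions of $\cS^w$. For such $k$, the edges $e_1,\ldots,e_r$ are blocking by~\eqref{event}, and the cleared edges are not. All forward edges leaving $j$ are cleared, so $j$ is blocked in $\cS$ if and only if $w$ is terminal. This proves the first claim. It also shows that for terminal $w$ all of $v_0,\ldots,v_r$ are blocked in~$\cS$. Hence $\High(\cS^w)$ consists of the high points of $\cS$ which solve~$\cS^w$.

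 Given $k\in\High(\cS)$, start at $v$ and keep following the first blocking forward edge until there is none. This path, with $c_q=k_{v_q}$, is an event $w$ such that $k$ solves $\cS^w$. Its last vertex is blocked, so $w$ is terminal. Conversely, if $k$ solves $\cS^w$, the description of blocking edges above shows that $w$ is the event just constructed.
\end{proof}

\subsection{Times and labels}\label{s:times}

We now place the events on the integer line. Let $\Delta=\max_e\beta_e$, with $\Delta=1$ if $E$ is empty, so that $g_e(c+1)-g_e(c)\le\Delta$. Put $D=|E|\Delta+2$ and $T=D^{m-1}$. Represent the pair $(e_q,c_q)$ of an event by the base $D$ digit
$$e_q\Delta+c_q-g_{e_q}(c_{q-1})\,<\,D-1 .$$
Write the $r\le m-1$ digits of $w$ from left to right and pad them on the right with digits $D-1$ to length $m-1$. Let $\code(w)$ be the resulting number plus $c_0T$. The code is strictly increasing in postorder, and the root $(c_0)$ has code $(c_0+1)T-1$.

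\medskip

For $\tau\in\Z$, let $w_\tau$ be the first event with code at least $\tau$. Its root is $(\lfloor\tau/T\rfloor)$. It can be found in polynomial time. Starting at this root, follow the digits of $\tau-T\lfloor\tau/T\rfloor$ as long as they name children, arriving at an event~$w$. If a digit remains and $w$ has a child with a larger digit, take the first such child and descend through first children to a leaf. Otherwise $w_\tau=w$. Children are easy to locate, since those along one edge occupy an interval of digits.

\medskip

Define a directed graph $\Gamma$ with vertex set
$$\bigl\{(k,\tau)\colon \ \tau\in\Z,\ \ k\in\Low(w_\tau),\ \ k_v=\lfloor\tau/T\rfloor\bigr\}.$$
If $\tau$ is not a code, draw an edge $(k,\tau)\to(k,\tau+1)$. If $\tau=\code(w)$ and $k\notin\Stop(w)$, draw an edge $(k,\tau)\to(f_w(k),\tau+1)$. The heads are vertices by Lemmas~\ref{next} and~\ref{step}, because the coordinates $k_v$ and $\lfloor\tau/T\rfloor$ both increase by one at root events and are both unchanged otherwise. By the same lemmas, all indegrees and outdegrees are at most one, and neighbours can be computed in polynomial time.

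\begin{lemma}\label{ends}
 The sources of $\Gamma$ are the pairs $(k,k_vT)$ with $k\in\Low(\cS)$. The sinks are the pairs $(k,\code(w))$ with $w$ terminal and $k\in\Low(\cS^w)$.
\end{lemma}
\begin{proof}
 The second claim follows from Lemma~\ref{split}. For the first, a vertex $(k,\tau+1)$ can be a source only if $\tau=\code(w)$ for some $w$, and only if $(f_w^{-1}(k),\tau)$ violates the condition on the coordinate~$v$. This happens exactly when $w=(c)$ is a root, $k_v=c+1$ and $k\in\Low(w)$.

 The bounds of the root $(c)$, besides $\ell$, are $k_v\ge c$ and $k_i\ge g_e(c+1)$ for the edges $e\colon v\to i$ with $i\ne v$. A solution with $k_v=c+1$ obeys all of them. It does not attain the first, and it attains one of the others only if $e$ is tight. So for such a solution, $k\in\Low(w)$ is equivalent to $k\in\Low(\cS)$.
\end{proof}

For a solution $k$, let $Z(k)$ be the set of vertices which lie on a directed cycle of tight edges, loops included. The \emph{label} of a vertex $(k,\tau)$ of $\Gamma$ is the set $Z(k)$ together with the values $k_z$, $z\in Z(k)$. Its \emph{height} is $|Z(k)|$.

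\begin{lemma}\label{label}
 Every edge of $\Gamma$ keeps the label or lowers the height. For a given label and a given $\tau$ there is at most one vertex $(k,\tau)$, and one can find it, or show that there is none, in polynomial time.
\end{lemma}
\begin{proof}
 Along an edge of $\Gamma$, the vector $k$ is either unchanged or replaced by $k+\mathbf 1_j$. In the second case no tight edge enters $j$ afterwards, by Lemma~\ref{step}. So every tight cycle for $k+\mathbf 1_j$ avoids $j$ and was already tight for~$k$. Thus $Z(k+\mathbf 1_j)\subseteq Z(k)\setminus\{j\}$, which gives the first claim.

 Let $w=w_\tau$ and let $Z$ be the set in the label. Define $y_i$ to be the prescribed value for $i\in Z$, and $\ell^w_i$ for $i\notin Z$. Repeat $m$ times the simultaneous update
 $$y_i\leftarrow\max\bigl(\{y_i\}\cup\{g_e(y_{i'})\colon e \text{ is an edge } i'\to i\}\bigr),$$
 with $g_e(-\infty)=-\infty$. Suppose that $(k,\tau)$ is a vertex with the given label. Then $y\le k$ throughout, by monotonicity. On the other hand, every vertex of the system is supported. Walking backwards along tight edges from any $i$, we either reach a vertex $i'$ with $k_{i'}=\ell^w_{i'}$, or close a tight cycle and so meet $Z$. Hence $i$ is reached by a tight path with fewer than $m$ edges from a vertex at which $y$ and $k$ agreed initially. Therefore $y=k$ at the end.

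 It remains to compute $y$ and test whether $(y,\tau)$ is a vertex with the given label. All numbers have polynomial length, since each update adds at most polynomially many bits.
\end{proof}

\subsection{Proof of Theorem~\ref{mono}}\label{s:end}

Suppose first that $\cS$ is $H$-bounded. Then $\Gamma$ is finite, and its times lie in $[-HT,(H+1)T)$. We may therefore read them modulo $L=(2H+1)T$ without losing information. By Lemma~\ref{label}, the hypotheses of Lemma~\ref{shortcut} hold, each operation takes polynomial time, and $\log L$ is polynomial. Together with Lemma~\ref{ends}, this gives a bijection
\begin{equation}\label{theta}
 \Theta_{\cS,v}\colon \ \Low(\cS)\ \longrightarrow\ \bigl\{(w,k)\colon w\text{ terminal},\ k\in\Low(\cS^w)\bigr\},
\end{equation}
computable in both directions in polynomial time.

\medskip

Call a vertex $i$ \emph{frozen} if $\ell_i\ge u_i$. The system $\cS^w$ is again $H$-bounded. The vertex $v$ is frozen in it, and so is every vertex that was frozen in~$\cS$. We freeze the vertices one after another.

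\begin{alg}[from low points to high points]\label{alg:main}
 \mbox{}
 \begin{itemize}\upshape
  \item[] \texttt{Input:} $k\in\Low(\cS)$
  \item[] \texttt{For:} $v=1,\ldots,m$
  \begin{itemize}
   \item[] \texttt{Do:} $(w,k)\leftarrow\Theta_{\cS,v}(k)$, \ $\cS\leftarrow\cS^w$
  \end{itemize}
  \item[] \texttt{Output:} $k$
 \end{itemize}
\end{alg}

When all vertices are frozen, there is at most one solution, and it is both low and high. Going down from $v=m$ to $v=1$, we see by induction that the stages $v,\ldots,m$ define a bijection from the low points to the high points of the current system. Indeed, by~\eqref{theta} and Lemma~\ref{split} they compose as
$$\Low(\cS)\ \longrightarrow\ \bigsqcup_{w}\Low(\cS^w)\ \longrightarrow\ \bigsqcup_{w}\High(\cS^w)\ =\ \High(\cS),$$
where $w$ runs over the terminal events.

\medskip

There are $m$ stages. The graph and the functions $g_e$ never change. Each new bound has the form $c_q$ or $g_e(c_q+1)$, where $c_q$ is a coordinate of a solution, so $|c_q|\le H$. Thus all systems have polynomial length and the algorithm runs in polynomial time. To invert it, start with a high point and use Lemma~\ref{split} to find the $m$ events and systems in turn. Then apply the inverses of the maps $\Theta$ in the opposite order. This proves part~(1).

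\medskip

Now let $\cS$ be $H$-periodic. Only the first stage, $v=1$, has to be changed. Adding $p_{v_q}$ to each $c_q$ permutes the events and adds $p_1T$ to their codes. Hence $(k,\tau)\mapsto(k+p,\tau+p_1T)$ is an automorphism of $\Gamma$, and it preserves $Z(k)$. It generates a free action of $\Z$ with finitely many orbits. We apply Lemma~\ref{shortcut} to the quotient graph, with labels and times defined as follows.

If $Z(k)\ne\varnothing$, let $z$ be its least element. Take the representative of the orbit with $0\le k_z<p_z$, and use its label and its time. This representative has $|k_1|\le H$, so the time may again be read modulo $(2H+1)T$. An edge which keeps $Z(k)$ keeps $k_z$, so it leads to another such representative. If $Z(k)=\varnothing$, use the empty label and the time $\tau$ modulo $p_1T$. In both cases Lemma~\ref{label} gives the hypotheses of Lemma~\ref{shortcut}.

We obtain a polynomial time bijection from $\Low(\cS)/\Z p$ to the pairs $(w,k)$ in~\eqref{theta} with $0\le c_0<p_1$. For these $w$, the systems $\cS^w$ are $H$-bounded, so part~(1) applies to them. By Lemma~\ref{split}, their high points are exactly the high points of $\cS$ with $0\le k_1<p_1$, and these represent $\High(\cS)/\Z p$. \qed

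\subsection{Proof of Theorem~\ref{disj}}

Different connected components of the graph of the lists involve different parts, so we treat them separately. Assume that the graph is connected and that every part occurs in some pattern. Let $M$ be the matrix with columns $A_i-B_i$, so that $\Lambda=M\Z^m$.

\medskip

Given $\lambda$, let $t\in\Z^X$ be its reduction modulo the Hermite normal form of~$M$. This vector depends only on the coset $\lambda+\Lambda$. It can be computed in polynomial time, and so can the integer kernel of $M$ and an integer solution of $Mk=\lambda-t$, see~\cite[Ch.~5]{S}. All partitions in the coset have the same size~$n$. They are the vectors $s=t+Mk$ with $s\ge0$.

\medskip

We express the condition $s\ge0$ as a monotone system $\cS$, depending only on the coset. Let $x$ be a part. If it occurs in $A_j$ let $\alpha=A_j(x)$, and if it occurs in $B_i$ let $\beta=B_i(x)$. There are three cases.
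\begin{itemize}
 \item If $x$ occurs in both $B_i$ and $A_j$, then $s(x)=t(x)+\alpha k_j-\beta k_i$. Give the edge $x\colon i\to j$ the function $g_x(c)=\lceil(\beta c-t(x))/\alpha\rceil$. Then $s(x)\ge0$ means $k_j\ge g_x(k_i)$. Given this, $s(x)<\alpha$ means that the edge is tight, and $s(x)<\beta$ means that it is blocking.
 \item If $x$ occurs only in $A_j$, then $s(x)\ge0$ means $k_j\ge\lceil-t(x)/\alpha\rceil$. Given this, $s(x)<\alpha$ means that the bound is attained.
 \item If $x$ occurs only in $B_i$, then $s(x)\ge0$ means $k_i\le\lfloor t(x)/\beta\rfloor$. Given this, $s(x)<\beta$ means that the bound is attained.
\end{itemize}
Let $\ell$ and $u$ be the strongest bounds from the last two cases. Then $s$ avoids $A_j$ exactly when $j$ is supported, and $s$ avoids $B_i$ exactly when $i$ is blocked. So the two classes of partitions in the coset correspond to $\Low(\cS)$ and $\High(\cS)$, taken modulo the integer kernel of~$M$.

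\medskip

A vector in the kernel satisfies $\alpha k_j=\beta k_i$ along every edge. By connectivity, the integer kernel is either zero or $\Z p$ for a vector $p$ with positive entries. In the latter case no part is of the last two kinds, so all bounds are infinite, and $g_x(c+p_i)=g_x(c)+p_j$. Moreover, any $m-1$ columns of $M$ are then independent.

Let $Q$ be the maximum of $n$, the numbers $|t(x)|$, the entries of the patterns, and the entries of $p$ if it exists. For a solution $k$, the entries of $Mk=s-t$ are at most $2Q$ in absolute value. By Cramer's rule, $\cS$ is $H$-bounded in the first case and $H$-periodic in the second, with $H=3(mQ)^{m+1}$. This number has polynomial length and depends only on the coset. Theorem~\ref{mono}, applied in every coset, gives~$\Phi_0$.

\medskip

Finally, suppose that there are no directed cycles or loops. In a low point, $k_j$ is the maximum of $\ell_j$ and the numbers $g_e(k_i)$ over the edges $e\colon i\to j$. These equations determine the coordinates one by one. So each coset contains at most one partition of the first class, and hence at most one of the second. Since $\psi$ also preserves cosets, $\Phi_0=\psi$. \qed

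\subsection{Proof of Theorem~\ref{main}}\label{s:layers}

For a nonempty set $N\subseteq[m]$, define the \emph{layer} $A^N\in\N^X$ by
$$A^N(x)=\#\bigl\{c\ge1\colon \ \{i\colon A_i(x)\ge c\}=N\bigr\},$$
and define $B^N$ in the same way. For a fixed part $x$, the sets $N$ with $A^N(x)>0$ form a chain under inclusion, with at most $m$ members. So there are at most $m|X|$ nonzero layers, and they are found by sorting the numbers $A_i(x)$ for each~$x$. By definition,
\begin{equation}\label{union}
 \bigvee_{i\in S}A_i \, = \sum_{N\cap S\ne\varnothing}A^N .
\end{equation}
Subtracting this from the same formula for $S=[m]$, we see that~\eqref{remmel} gives $\sum_{N\subseteq U}|A^N|=\sum_{N\subseteq U}|B^N|$ for every $U\subseteq[m]$. By induction on $|N|$,
\begin{equation}\label{layers}
 |A^N|=|B^N|\qquad\text{for every nonempty } N .
\end{equation}
In particular, the family $\cN$ of sets with a nonzero layer is the same for both lists.

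\medskip

Call $\cF\subseteq\cN$ a \emph{filter} if with each of its members it contains all larger members of~$\cN$. Put $A^\cF=\sum_{N\in\cF}A^N$. A filter meets the chain of each part $x$ in a top segment of this chain. Hence
$$A^{\cF\cup\cF'}=A^\cF\vee A^{\cF'}$$
for any two filters. It follows that for every partition $\lambda$ there is a largest filter $\cF_A(\lambda)$ among those with $A^\cF\le\lambda$. Let $\partial\cF$ be the family of maximal members of $\cN\setminus\cF$. We claim that
\begin{equation}\label{fibre}
 \cF_A(\lambda)=\cF\quad\Longleftrightarrow\quad \lambda=A^\cF+\nu, \ \text{ where } \nu\ge0 \text{ avoids } A^N \text{ for all } N\in\partial\cF .
\end{equation}
Indeed, let $\lambda=A^\cF+\nu$ with $\nu\ge0$. If $\nu$ contains $A^N$ with $N\in\partial\cF$, then $\cF\cup\{N\}$ is a larger filter which fits in~$\lambda$. Conversely, if $\cF\ne\cF_A(\lambda)$, a maximal member $N$ of $\cF_A(\lambda)\setminus\cF$ lies in $\partial\cF$, and $A^N\le\nu$. The same argument shows that $\cF_A(\lambda)$ can be computed greedily, one set at a time. Everything said so far applies equally to the second list.

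\medskip

The family $\partial\cF$ is an antichain, while the layers involving any one part are indexed by a chain. Therefore the lists $(A^N)_{N\in\partial\cF}$ and $(B^N)_{N\in\partial\cF}$ are both \emph{disjoint}. By~\eqref{layers}, Theorem~\ref{disj} applies to them. Let $\Phi_\cF$ be the resulting bijection, or the identity if $\partial\cF$ is empty, and define
$$\Phi(\lambda)=B^\cF+\Phi_\cF(\lambda-A^\cF),\qquad\text{where } \cF=\cF_A(\lambda).$$
By~\eqref{layers} and~\eqref{fibre}, for each $\cF$ this is a size-preserving bijection from the partitions with $\cF_A=\cF$ to those with $\cF_B=\cF$. So $\Phi$ is a bijection, and both $\Phi$ and $\Phi^{-1}$ take polynomial time.

Finally, $\cF_i=\{N\in\cN\colon i\in N\}$ is a filter, and by~\eqref{union} we have $A_i=A^{\cF_i}$ and $B_i=B^{\cF_i}$. Thus $\lambda$ contains $A_i$ if and only if $\cF_i\subseteq\cF_A(\lambda)=\cF_B(\Phi(\lambda))$, that is, if and only if $\Phi(\lambda)$ contains~$B_i$. \qed

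\begin{exm}
 In Example~\ref{ex:overlap}, restricted to $m\ge2$ patterns, the nonzero layers are indexed by $N=\{i-1,i\}\cap[m]$ for $1\le i\le m+1$. The layer $A^N$ is the single part $2i$, and $B^N=i^2$. \qed
\end{exm}

\begin{rmk}
 By~\eqref{union}, the equalities~\eqref{layers} also imply~\eqref{remmel}. So Remmel's condition, which consists of $2^m-1$ equations, can itself be checked in polynomial time.
\end{rmk}

\bigskip

\section{Application: Andrews's identities and boxes} \label{appl}

Consider one of Andrews's identities, possibly with infinitely many patterns. Assume that the values of $a_i$, $b_j$, $\varphi$ and $\varphi^{-1}$ can be looked up.

\begin{cor}
 Every identity of Andrews has a bijection which is computed in time polynomial in~$n$. More precisely, let $\lambda$ be a partition of $n$ in the first class, and keep only the patterns of size at most~$n$. Let $d$ be the number of distinct parts of $\lambda$, plus the number of patterns in the components of the graph which involve a part of~$\lambda$. Then the time is polynomial in $d$ and $\log n$.
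\end{cor}
\begin{proof}
 There are at most $n$ patterns of size at most $n$ in each list. Apply Theorem~\ref{disj} on each component. On a component which involves no part of $\lambda$, the empty partition is sent to itself, so nothing has to be computed.
\end{proof}

On the cycles one may use Algorithm~\ref{alg:cycle}, and on the paths the map is O'Hara's. In particular, for Euler's theorem we recover Glaisher's bijection.

\medskip

The second application is geometric. Following~\cite{KP}, a \emph{$\Pi$-congruence} between two boxes is a dissection of the first into finitely many pieces, which are reassembled into the second by translations parallel to one hyperplane. Konvalinka and Pak constructed one for any two integer boxes of equal volume, and evaluated it in polynomial time in fixed dimension. We can remove the restriction on the dimension.

\begin{cor}
 Let $a_j,b_j$ be positive integers with $a_1\cdots a_m=b_1\cdots b_m$. There is a $\Pi$-congruence between $\prod_j[0,a_j)$ and $\prod_j[0,b_j)$ for which the image of a rational point is computed in time polynomial in $m$ and the length of the input.
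\end{cor}
\begin{proof}
 As in~\cite[\S3.1]{KP}, take the weights $i_j=a_1\cdots a_{j-1}b_{j+1}\cdots b_m$. They satisfy $i_ja_j=i_{j+1}b_{j+1}$ cyclically. Translate the unit cube at each $\lambda\in R(a)$ to the unit cube at its image under Algorithm~\ref{alg:cycle}. All these translations are parallel to the hyperplane $\sum_j i_jx_j=0$.
\end{proof}

\bigskip

\section{Final remarks} \label{final}

\subsection{}
Our results concern identities rather than previously known maps. They do not decide how hard it is to compute $\psi$. Nor do they address the conjecture, recalled in~\cite[\S6.1]{KP} from~\cite{P1}, that the Garsia--Milne bijection for the Rogers--Ramanujan identity is mildly exponential. It would be interesting to know whether the hypotheses of Lemma~\ref{shortcut} can be met for other bijections built with the involution principle.

\subsection{}
Some hypothesis of this kind is needed. For a general, implicitly given union of paths, it is not believed that a sink can be found from a source in polynomial time~\cite{Pa}. See~\cite{EZ} for the lengths of the paths in random instances of the involution principle. Lemma~\ref{bisect} is the familiar binary search for a sign change, arranged so that it becomes reversible.

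\subsection{}
Monotone systems are well studied in integer programming. Deciding whether such a system has a solution is NP-complete~\cite{L}, see also~\cite{HN}. Theorem~\ref{mono} does not conflict with this, since a solution is given. Kimura and Suzuki~\cite{KS} showed that, for the wider class of Horn systems, each connected component of the solution set has a unique minimal element. O'Hara's map passes from the bottom to the top of a component, whereas our map may move to another component. The propagation in Lemma~\ref{label} is the Bellman--Ford method.

\subsection{}
In algebraic terms, the patterns generate monomial ideals, and~\eqref{remmel} gives a degree-preserving isomorphism between their lcm-lattices when the generators are minimal, see~\cite{GPW}. The layers of Subsection~\ref{s:layers} are a compressed form of polarization~\cite[\S1.6]{HH}. Theorem~\ref{main} thus matches the standard monomials of two such ideals efficiently.

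\subsection{}
Unlike $\psi$, our bijection depends on auxiliary choices, namely the base points and the orders of vertices and edges. It may also move a partition which lies in both classes. Is there a polynomial time bijection which fixes all such partitions?

\bigskip

\end{document}
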